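\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\lcs}{\operatorname{lcs}}

\title{\bf The Largest Critical Sets in Latin Squares\\ Have Linearly Many Empty Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A critical set is a partial Latin square which has exactly one completion and is minimal with this property. Write $\lcs(n)$ for the greatest size of a critical set of order $n$. Bean and Mahmoodian proved that $\lcs(n)\le n^2-3n+3$, and Horak and Dejter raised the coefficient $3$ to $7/2$. We prove that
\[
n^2-5n-O(1)\;\le\;\lcs(n)\;\le\;n^2-4n+33\sqrt n .
\]
Thus $n^2-\lcs(n)$ has order $n$. In particular, the conjectured bounds $\lcs(n)\le n^2-n^{3/2}$ and $\lcs(n)\le n^2-n^{\log_2 3}$ fail for every sufficiently large $n$.
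\end{abstract}

\section{Introduction}

In 1977 Nelder \cite{nelder} introduced critical sets and asked how small and how large they can be. The least size was recently shown by Bean \cite{scs} to be $\lfloor n^2/4\rfloor$. This paper is concerned with the greatest size, $\lcs(n)$.

The first upper bound, $n^2-n$, is due to Curran and van Rees \cite{cvr}. Bean and Mahmoodian \cite{bm} reduced it to $n^2-3n+3$; this is the main theorem of Chapter~4 of Bean's thesis \cite{thesis}. The best upper bound known to us is $n^2-7n/2+O(\sqrt n)$, proved by Horak and Dejter \cite{hd}.

The known constructions leave many more cells empty. Stinson and van Rees \cite{svr} showed that $\lcs(2^m)\ge 4^m-3^m$, and Ghandehari, Hatami and Mahmoodian \cite{ghm} showed that $\lcs(n)\ge n^2-(e+o(1))n^{5/3}$ for all $n$. It was conjectured in \cite{thesis,bm} that
\begin{equation}\label{conj}
\lcs(n)\le n^2-n^{3/2}\qquad\text{and}\qquad \lcs(n)\le n^2-n^{\log_2 3}.
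\end{equation}
Cavenagh \cite{cav} obtained a superlinear number of empty cells, of order at least $n^{5/4}$, for critical sets in which the necessity of every entry is shown by an intercalate.

We improve both bounds, and find the order of magnitude of $n^2-\lcs(n)$. Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:upper} it is shown that every critical set has at least $4n-33\sqrt n$ empty cells (Theorem~\ref{thm:upper}). In Sections~\ref{sec:con} to~\ref{sec:lower} we construct critical sets with at most $5n+O(1)$ empty cells (Theorem~\ref{thm:lower}). The construction uses absorbers, in the sense of Barber, K\"uhn, Lo, Osthus and Taylor \cite{bklot}, and a decomposition theorem from the same paper. Consequences and open questions are given in Section~\ref{sec:q}.

\section{Definitions}\label{sec:def}

We regard a partial Latin square as a set of {\it entries} $(r,c;e)$, where symbol $e$ occupies row $r$ and column $c$. It is {\it uniquely completable} if exactly one Latin square $L$ of the same order contains it. It is a {\it critical set} for $L$ if, in addition, none of its proper subsets is uniquely completable.

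If $L$ and $L'$ are distinct Latin squares on the same rows, columns and symbols, then $I=L\setminus L'$ is a {\it Latin interchange} with {\it disjoint mate} $I'=L'\setminus L$. If $C$ is a critical set for $L$ and $t\in C$, then a second completion of $C\setminus\{t\}$ gives a Latin interchange $I\subseteq L$ with $I\cap C=\{t\}$.

Rows, columns and symbols will be called {\it vertices}. They form three {\it parts} $V_0,V_1,V_2$, with subscripts taken modulo $3$. An entry is then a triangle, and a Latin square is a decomposition of $K_{n,n,n}$ into triangles. All our graphs are tripartite with these parts, and $|H|$ is the number of edges of a graph $H$.

A graph is {\it balanced} if each vertex has equally many neighbours in the two other parts. We call this common number the {\it degree} of the vertex; it is half the usual degree. The number of edges of a balanced graph is the sum of its degrees.

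A {\it packing} of a balanced graph is a set of edge-disjoint triangles in it. The uncovered edges form the {\it leave}, which is again balanced. For a set $\tau$ of vertices, a {\it $\tau$-packing} is a packing whose leave has degree $0$ on $\tau$ and degree $1$ at all other vertices.

We need one result from the literature. It is a special case of \cite[Theorem~1.2(i)]{bklot}, which relies on work of Bowditch and Dukes \cite{bd}.

\begin{lemma}\label{lem:dense}
If $N$ is sufficiently large, then every balanced graph with $N$ vertices in each part and all degrees at least $0.99N$ has a decomposition into triangles.
\end{lemma}

\section{Non-critical sets}\label{sec:upper}

In this section $C$ is a critical set for a Latin square $L$ of order $n\ge2$, and $E=L\setminus C$. Two vertices are {\it adjacent} if some entry of $E$ contains both. The degree $d(v)$ is the number of entries of $E$ which contain $v$. Our first lemma is essentially the observation behind the bound in \cite{bm}.

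\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item[$(1)$] If the vertex $v$ is not in $V_i$, then the degrees of the neighbours of $v$ in $V_i$ have sum at least $n$.
\item[$(2)$] No vertex has degree $0$, and each part has at most one vertex of degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it is enough to show that any two vertices in different parts have a common neighbour. By conjugacy we may take them to be a row $r$ and a symbol $e$. Let $t=(r,c;e)\in L$. If $t\in E$, then $c$ is a common neighbour. Otherwise take a Latin interchange $I$ with $I\cap C=\{t\}$. Its mate contains an entry $(r,c^*;e)$ with $c^*\ne c$. The pairs $\{r,c^*\}$ and $\{c^*,e\}$ lie in entries of $I\setminus\{t\}\subseteq E$, so $c^*$ is a common neighbour.

By (1), no degree is $0$, and a symbol of degree $1$ lies in a row and a column which are both empty in $C$. Two empty rows, or two empty columns, could be exchanged in $L$. So there is at most one such symbol, and the same holds for rows and columns.
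\end{proof}

The next lemma restricts the vertices of degree $2$.

\begin{lemma}\label{lem:two}
Let $s\ne s'$ be symbols of degree $2$, each adjacent to the row $\rho$ and the column $\gamma$. Suppose that $(r,\gamma;s)$ and $(\rho,c;s')$ are in $E$, where $r\ne\rho$ and $c\ne\gamma$, and that $(r,c;e)\in C$. Then either $r$ and $e$ have a common neighbour other than $\gamma$, or $c$ and $e$ have a common neighbour other than $\rho$.
\end{lemma}

\begin{proof}
Take a Latin interchange $I$ with $I\cap C=\{(r,c;e)\}$. Its mate $I'$ contains entries $(r,c^*;e)$ and $(r^*,c;e)$. As before, $c^*$ is adjacent to $r$ and $e$, and $r^*$ is adjacent to $c$ and $e$.

Suppose that $c^*=\gamma$. Then $(r,\gamma;s)\in I$. Since $s\ne e$, every entry of $I$ with symbol $s$ is in $E$, and so lies in row $r$ or row $\rho$. Now $I'$ has $s$ in column $\gamma$ but not in cell $(r,\gamma)$, so $(\rho,\gamma;s)\in I'$. In the same way $r^*=\rho$ implies $(\rho,\gamma;s')\in I'$. These cannot both occur.
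\end{proof}

\begin{theorem}\label{thm:upper}
For every $n$, $\ \lcs(n)\le n^2-4n+33\sqrt n$.
\end{theorem}

\begin{proof}
We must show that $|E|\ge 4n-33\sqrt n$. We may assume that $n\ge69$ and $|E|<4n$. Let $z$ be the greatest number of vertices of degree $2$ in any one part. By conjugacy, assume that it is attained by the symbols. Put
\[
X=\sum_{\text{columns }c}\max(d(c)-3,0).
\]
Summing the degrees of the columns and using Lemma~\ref{lem:cover}(2) gives
\begin{equation}\label{eq:X}
|E|\ge 3n+X-z-2 .
\end{equation}
The same inequality holds with rows in place of columns. Call a vertex {\it heavy} if its degree is at least $n-4\sqrt n$. There are three cases.

\medskip\noindent{\bf Case 1.} Some part has two heavy vertices. Summing over that part gives $|E|\ge 2(n-4\sqrt n)+2(n-2)-1=4n-8\sqrt n-5$.

\medskip\noindent{\bf Case 2.} $z\le16\sqrt n+1$. Some row has degree at most $3$, so $X\ge n-9$ by Lemma~\ref{lem:cover}(1). By (\ref{eq:X}), $|E|\ge4n-16\sqrt n-12$.

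\medskip\noindent{\bf Case 3.} Each part has at most one heavy vertex, and $z>16\sqrt n+1$.

Consider a symbol of degree $2$ which is not adjacent to a heavy row. By Lemma~\ref{lem:cover}(1), both of its rows have degree greater than $4\sqrt n$, and one of its columns has degree at least $n/2$. There are fewer than $\sqrt n$ such rows and fewer than $8$ such columns, so there are fewer than $8\sqrt n$ such symbols. The same holds with rows and columns exchanged.

It follows that there is a heavy row $\rho$ and a heavy column $\gamma$. After discarding the symbol in cell $(\rho,\gamma)$, we have a set $S$ of at least $z-16\sqrt n-1$ symbols of degree $2$, where each $s\in S$ has entries $(r_s,\gamma;s)$ and $(\rho,c_s;s)$ in $E$ with $r_s\ne\rho$ and $c_s\ne\gamma$. The rows $r_s$ are distinct, as are the columns $c_s$.

Call a row {\it poor} if, among its adjacent columns other than $\gamma$, none has degree at least $\sqrt n$ and at most three have degree at least $4$. Define poor columns similarly, using $\rho$. Let $A$ be the set of poor rows $r_s$, and $B$ the set of poor columns $c_s$.

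We count the cells $(r_s,c_{s'})$ in $A\times B$. At most $n$ have $s=s'$, and fewer than $4n$ are empty in $C$. Lemma~\ref{lem:two} applies to each of the others. In its first alternative the cell is determined by the pair $(r,e)$. At most $9n$ such pairs have a common neighbour of degree at most $3$. Since the rows in $A$ are poor, at most $3\sqrt n\,|A|$ have a common neighbour other than $\gamma$ of degree at least $4$. The second alternative is symmetric. Therefore
\[
|A||B|\le 23n+3\sqrt n\,(|A|+|B|),
\]
that is, $(|A|-3\sqrt n)(|B|-3\sqrt n)\le32n$. So $A$ or $B$ has size at most $9\sqrt n$. Transposing if necessary, assume that $|A|\le9\sqrt n$.

Let each column $c\ne\gamma$ of degree at least $4$ give $1-3/d(c)$ to each adjacent row. It gives $d(c)-3$ in all. Each row which is not poor receives at least $1-3/\sqrt n$. Hence
\[
X\ge d(\gamma)-3+(|S|-|A|)\Bigl(1-\frac3{\sqrt n}\Bigr)\ge n+z-32\sqrt n-4 .
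\]
By (\ref{eq:X}), $|E|\ge4n-32\sqrt n-6\ge4n-33\sqrt n$.
\end{proof}

\section{A construction for large critical sets}\label{sec:con}

Our critical sets have an empty row, an empty column and a missing symbol, apart from possibly one entry common to all three. This accounts for about $3n$ empty cells. The following lemma describes what is needed from the other rows, columns and symbols. From now on $N=n-1$.

\begin{lemma}\label{lem:red}
Let $G$ be a balanced graph with $N$ vertices in each part and with exactly one $\emptyset$-packing $\mathcal P_0$. Let $\mathcal D$ be a decomposition into triangles of the complement of $G$ in $K_{N,N,N}$. Then $|\mathcal D|=N^2-N-|\mathcal P_0|$, and some critical set of order $n$ contains every $t\in\mathcal D$ for which $G$ has a $t$-packing.
\end{lemma}

\begin{proof}
The graph $G$ has $3|\mathcal P_0|+3N$ edges, which gives the size of $\mathcal D$. Add a new vertex $h_i$ to each part, and let $C_0=\mathcal D\cup\{(h_0,h_1;h_2)\}$. In a completion of $C_0$, the new entries containing $h_i$ pair off the old vertices of the other two parts by a perfect matching of $G$. The new entries containing no $h_i$ therefore form an $\emptyset$-packing of $G$. Conversely, an $\emptyset$-packing gives exactly one completion, by joining each edge of its leave to the vertex $h_i$ of the third part. So $C_0$ is uniquely completable.

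Suppose that $t\in\mathcal D$ and $G$ has a $t$-packing. Its leave together with the three edges of $t$ has degree $1$ everywhere. Joining these edges to the $h_i$ gives a Latin square $L_t$ which contains $C_0\setminus\{t\}$ but not $t$. Hence every critical set contained in $C_0$ contains $t$.
\end{proof}

We shall build such a graph $G$ with $|\mathcal P_0|=2N+O(1)$. Nearly all of its vertices lie in small {\it blocks}, which can pass the condition ``degree $0$ in the leave'' from any one of their vertices to a {\it port}. The ports lie in a {\it kernel} of bounded size. There, {\it absorbers} allow prescribed triples to have degree $0$ in the leave.

\subsection{The kernel}

Let $q=1000$, and choose $k\in\{5(q+2),\,5(q+2)+1\}$ with $k\equiv N\pmod 2$. The kernel is $K=\mathbb Z_3\times\mathbb Z_k$, where $(i,a)\in V_i$. Let $W$ be the graph on $K$ in which $(i,a)$ is joined to $(i+1,a+d)$ for $d=1,2,3,4$. We call $d$ the {\it length} of this edge. The graph $W$ is balanced and has $12k$ edges. It has no triangles, since $k>12$.

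For $1\le j\le q+2$, the three vertices $(i,5j)$ are the {\it ports of class $j$}. No two ports are adjacent. The first $q$ classes and their ports are {\it ordinary}, and the last two are {\it special}.

A triple $\tau\subset K$, with one vertex in each part, is {\it admissible} if it contains at least two ordinary ports and is not the set of three ports of one class. Let $\mathcal T$ consist of the admissible triples together with $\emptyset$.

For each $\tau\in\mathcal T$ choose a balanced subgraph $M_\tau$ of $W$, using only lengths $1$ and $2$, with degree $0$ on $\tau$ and degree $1$ on $K\setminus\tau$. For $\tau=\emptyset$, take the edges of length $1$. For a triple $\tau$, note that the edges of lengths $1$ and $2$ between two given parts form a single cycle of length $2k$. Deleting one vertex of each part from this cycle leaves paths with even numbers of vertices, and these have a perfect matching.

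Let $Z_\tau=W-M_\tau$. This graph is balanced. It contains all $6k$ edges of lengths $3$ and $4$, and so is connected. Also
\begin{equation}\label{eq:Z}
|Z_\emptyset|=9k,\qquad |Z_\tau|=9k+3\quad\text{for }\tau\ne\emptyset .
\end{equation}

\subsection{The absorbers}

Fix $\tau\in\mathcal T$ and let $m=|Z_\tau|$. Direct the edges of $Z_\tau$ from $V_i$ to $V_{i+1}$, and take a directed Euler circuit $(w^0_j)_{j\in\mathbb Z_m}$ with $w^0_j\in V_j$. For $1\le i\le7$ take new vertices $w^i_j\in V_{j-i}$, $j\in\mathbb Z_m$; these form {\it ring $i$}. {\it Band $i$} consists of the $2m$ triangles
\[
w^{i-1}_j\,w^{i-1}_{j+1}\,w^i_j\quad(\text{\it positive}),\qquad
w^{i-1}_j\,w^i_{j-1}\,w^i_j\quad(\text{\it negative}).
\]
They form a cyclic sequence, alternately positive and negative, in which consecutive triangles share an edge. So a packing contains at most $m$ triangles of a band, with equality only if they all have the same sign.

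Next take an equilateral triangle of side $m/3$, divided into unit triangles. We call it the {\it cap}. In the proper $3$-colouring of its vertices, the colours repeat with period $3$ around the boundary. We may therefore identify the boundary with ring $7$, and take new vertices in the appropriate parts for the interior. The unit triangles pointing the same way as the cap are {\it positive}, and the others are {\it negative}.

The triangles of the bands and of the cap are the {\it faces}, and the vertices outside $K$ are the {\it helpers}. The {\it absorber} $A_\tau$ consists of the edges of the faces which are not in $W$. The following properties are immediate.
\begin{itemize}
\item The positive faces decompose $A_\tau\cup Z_\tau$, and the negative faces decompose $A_\tau$.
\item The faces at a helper form a cyclic sequence, alternately positive and negative. Each edge of $A_\tau$ at that helper lies in exactly two faces, and these are consecutive.
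\end{itemize}

Use disjoint sets of helpers for different $\tau$, and let $\Gamma=W\cup\bigcup_{\tau\in\mathcal T}A_\tau$. This is a balanced graph whose size is bounded independently of $N$. Let $\mathcal Q_\tau$ be the packing of $\Gamma$ made up of the positive faces of $A_\tau$ and the negative faces of all other absorbers. Its leave is $M_\tau$.

\subsection{The blocks}

A {\it block of class $j$} has six vertices of its own, $x_i,y_i\in V_i$ for $i\in\mathbb Z_3$. Any two of these in different parts are adjacent. If $p_0,p_1,p_2$ are the ports of class $j$, then the block also has the edges $p_iy_{i+1}$ and $p_iy_{i+2}$. Thus a block is a balanced graph in which $x_i$, $y_i$ and $p_i$ have degrees $2$, $3$ and $1$.

The {\it normal} packing of a block consists of $x_0x_1x_2$ and the three triangles $p_iy_{i+1}y_{i+2}$. Its leave has degree $1$ at the six vertices of the block and degree $0$ at the ports.

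To {\it switch at $x_i$}, replace $p_iy_{i+1}y_{i+2}$ by $x_iy_{i+1}y_{i+2}$. To {\it switch at $y_i$}, make the same replacement, and also replace $x_0x_1x_2$ by $y_ix_{i+1}x_{i+2}$. In either case the leave now has degree $0$ at the chosen vertex and degree $1$ at $p_i$, and its other degrees are unchanged. The packings for $i=0$ are shown below as partial Latin squares.

\begin{center}
\begin{tabular}{ccc}
$\begin{array}{c|c|c|c|}
 &x_1&y_1&p_1\\ \hline
x_0&x_2& & \\ \hline
y_0& &p_2&y_2\\ \hline
p_0& &y_2& \\ \hline
\end{array}$
&
$\begin{array}{c|c|c|c|}
 &x_1&y_1&p_1\\ \hline
x_0&x_2&y_2& \\ \hline
y_0& &p_2&y_2\\ \hline
p_0& & & \\ \hline
\end{array}$
&
$\begin{array}{c|c|c|c|}
 &x_1&y_1&p_1\\ \hline
x_0& &y_2& \\ \hline
y_0&x_2&p_2&y_2\\ \hline
p_0& & & \\ \hline
\end{array}$\\[30pt]
normal & switched at $x_0$ & switched at $y_0$
\end{tabular}
\end{center}

Give each helper a block of its own. A helper in $V_i$ plays the role of $x_i$, and the other five vertices are new. The class of this block is chosen to be special, and to have no port adjacent to the helper. This is possible: a helper has either no neighbours in $K$ or two adjacent ones, so it is adjacent to at most one port.

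Now let $N$ be large. By the choice of $k$, we can bring each part up to size $N$ by adding blocks on new vertices. Distribute these as evenly as possible among the $q$ ordinary classes. Let $G$ be the union of $\Gamma$ and all the blocks; this union is edge-disjoint.

The packing $\mathcal Q_\emptyset$ and the normal packings of the blocks together form an $\emptyset$-packing $\mathcal P_0$ of $G$. There are $(N-k)/2$ blocks, so
\begin{equation}\label{eq:P0}
|\mathcal P_0|=2N+O(1).
\end{equation}

For $v\in K$ let $\pi(v)=v$. If $v$ is one of the six vertices of a block, let $\pi(v)$ be the port of that block in the same part as $v$.

\begin{lemma}\label{lem:switch}
Let $t$ consist of three pairwise non-adjacent vertices of $G$, one in each part. If $\pi(t)$ is admissible, then $G$ has a $t$-packing.
\end{lemma}

\begin{proof}
The vertices of $t\setminus K$ lie in different blocks, since they are non-adjacent. Switch each of these blocks at its vertex of $t$, and use the normal packing in all other blocks. In $\Gamma$ use $\mathcal Q_{\pi(t)}$, whose leave has degree $0$ on $\pi(t)$. For each $v\in t\setminus K$, the switch raises the degree of $\pi(v)$ in the leave to $1$ and lowers that of $v$ to $0$.
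\end{proof}

\section{Unique completion}\label{sec:unique}

We first check that $G$ has no unintended triangles.

\begin{lemma}\label{lem:tri}
Every triangle of $G$ is a face of an absorber or lies in a single block.
\end{lemma}

\begin{proof}
Suppose that a triangle contains a vertex which is neither a helper nor in $K$. All neighbours of this vertex are among the six vertices and three ports of its block. The only edges of $G$ on these nine vertices are those of the block, because ports are non-adjacent and a helper is not adjacent to the ports of its own block. So the triangle lies in the block.

Any other triangle lies in $\Gamma$, as no block contains two helpers or joins a helper to a port. Since $W$ has no triangles, it contains a helper, and all its helpers belong to one absorber. Divide the vertices concerned into the layers $K$, ring $1$, \dots, ring $6$ and the cap. Edges between different layers join consecutive ones. Rings $1$ to $6$ induce chordless cycles, and the triangles within the cap are faces.

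We may thus assume that the triangle has one vertex in one layer and two in a neighbouring layer. If the single vertex is a helper, it has just two neighbours in that layer, and these form a face with it. If it is in $K$, the other two are $w^1_{j-1}$ and $w^1_j$ for some $j$. The vertices $w^0_{j-1},w^0_j,w^0_{j+1}$ are distinct, so the single vertex is $w^0_j$, and again we have a face.
\end{proof}

\begin{lemma}\label{lem:unique}
The only $\emptyset$-packing of $G$ is $\mathcal P_0$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be an $\emptyset$-packing, and call its triangles {\it used}. By Lemma~\ref{lem:tri}, $\mathcal P$ splits into a packing of $\Gamma$ by faces and a packing of each block. Write $\lambda(v)$ for the degree of $v$ in the leave in $\Gamma$, and $\ell_B(v)$ for its degree in the leave in the block $B$. At each vertex these numbers have sum $1$. Call a helper {\it active} if $\lambda(v)=1$.

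\medskip\noindent{\bf Step 1: the blocks.} In a block $B$ we have $\ell_B(y_i)=1$. Also $\ell_B(x_i)=1$, unless $x_i$ is an active helper, when $\ell_B(x_i)=0$. Counting the used triangles of $B$ by their vertices in $V_i$ gives
\[
(2-\ell_B(x_i))+2+(1-\ell_B(p_i)),
\]
so $\ell_B(x_i)+\ell_B(p_i)$ does not depend on $i$. This leaves three possibilities.
\begin{enumerate}
\item[(a)] $B$ has no active helper, and $\ell_B(p_i)=0$ for all $i$. Then the three triangles $p_iy_{i+1}y_{i+2}$ are used. They cover each $y_i$ twice, so the packing of $B$ is normal.
\item[(b)] $B$ has no active helper, and $\ell_B(p_i)=1$ for all $i$.
\item[(c)] Some $x_i$ is an active helper, $\ell_B(p_i)=1$, and $\ell_B$ is $0$ at the other two ports.
\end{enumerate}
Let $a$ be the number of active helpers and $b$ the number of blocks of type (b). Each port has $\ell_B=1$ for at most one block $B$, and there are six special ports. Hence $a\le6$.

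The sum of $\lambda$ over $K$ is $3k-a-3b$, and its sum over the helpers is $a$. So the leave in $\Gamma$ has $3k-3b$ edges. As $|W|=12k$, the number of used faces is
\begin{equation}\label{eq:count}
\frac13\sum_{\tau\in\mathcal T}|A_\tau|+3k+b .
\end{equation}

\noindent{\bf Step 2: signs.} All edges of $\Gamma$ at an inactive helper are covered. The used faces at that helper are therefore exactly the positive ones or exactly the negative ones, and we give the helper the corresponding sign. Adjacent inactive helpers have the same sign.

In each absorber choose a ring $i$ with no active helper, which is possible since $a\le6$. Its helpers have a common sign, and we give this sign to the absorber. All but at most six of the paths $w^1_jw^2_j\dots w^i_j$ contain no active helper. So in band $1$, a positive absorber uses all but at most six of the positive faces, while a negative absorber uses at most six of them. These faces cover the edges of $Z_\tau$, and any two of the graphs $Z_\tau$ have at least $6k>12$ edges in common. It follows that at most one absorber is positive.

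\medskip\noindent{\bf Step 3: deficiencies.} The {\it deficiency} of an absorber is the number of its faces which have the same sign as the absorber, minus the number of its used faces. We claim that the deficiency is non-negative, and that if it is zero then the used faces are exactly those of the absorber's sign.

For a positive absorber, the positive faces decompose $A_\tau\cup Z_\tau$, which contains every face. So the deficiency is non-negative. If it is zero, every edge of $A_\tau$ is covered. Then no helper of $A_\tau$ is active, and by connectedness all are positive.

For a negative absorber, let $i$ be the chosen ring. Each of the bands $1,\dots,i$ has at most $m$ used faces. The edges of ring $i$ are covered by the negative faces of band $i$. So the used faces in the later bands and the cap can cover only edges which are covered by the negative faces there. This shows that the deficiency is non-negative, and also that
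\begin{equation}\label{eq:band}
\text{a negative absorber of deficiency $d$ has at least $m-d$ used faces in band $1$.}
\end{equation}
If $d=0$, the used faces of band $1$ all have the same sign, which is negative by Step~2. The used faces of the absorber then cover no edge of $W$, so they cover all of $A_\tau$. As before, all its helpers are inactive and negative. The claim is proved.

If every absorber were negative, there would be fewer used faces than (\ref{eq:count}) requires. So exactly one is positive, and from now on it is $A_\tau$. Let $\delta$ be the sum of all the deficiencies. Comparing (\ref{eq:count}) with (\ref{eq:Z}) gives
\[
b+\delta=\begin{cases}0&\text{if }\tau=\emptyset,\\ 1&\text{if }\tau\ne\emptyset.\end{cases}
\]
Two cases remain.

\medskip\noindent{\bf Case 1: $\delta=0$.} The used faces are exactly $\mathcal Q_\tau$, so $a=0$. The vertices of $K$ with $\lambda=0$ are those of $\tau$, and by Step~1 they are also the ports of the blocks of type (b). If $\tau\ne\emptyset$, then $b=1$ and $\tau$ is the set of ports of one class, which is not admissible. So $\tau=\emptyset$ and $b=0$. Every block is then of type (a), and $\mathcal P=\mathcal P_0$.

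\medskip\noindent{\bf Case 2: $\delta=1$.} Here $b=0$ and $\tau$ is admissible. Let $p$ and $p'$ be two ordinary ports in $\tau$. Blocks of ordinary classes contain no helpers, so they are all of type (a). Hence $\lambda(p)=\lambda(p')=1$, whereas $p$ and $p'$ have degree $0$ in the leave of $\mathcal Q_\tau$.

Exactly one absorber has deficiency $1$, and on all the others $\mathcal P$ agrees with $\mathcal Q_\tau$. So in this absorber each of $p$ and $p'$ lies in one face fewer in $\mathcal P$ than in $\mathcal Q_\tau$.

Suppose that the absorber is $A_\tau$. Its used faces leave exactly three edges of $A_\tau\cup Z_\tau$ uncovered. These form a balanced graph, and hence a triangle. The triangle contains $p$ and $p'$, which is impossible because ports are non-adjacent.

Suppose instead that the absorber is negative. It has $2m$ edges between $K$ and ring $1$, and each face of band $1$ contains two of them. Its negative faces cover all these edges. Since $p$ has lost a face, at least two of them at $p$ are uncovered, and the same holds at $p'$. But by (\ref{eq:band}), at most two of the $2m$ edges are uncovered. So Case~2 cannot occur.
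\end{proof}

\section{A new lower bound on $\lcs(n)$}\label{sec:lower}

It remains to fill in the rest of the square. For each ordinary class, let its {\it group} consist of its three ports and the vertices of its blocks. Only $O(1)$ vertices belong to no group. The greedy step in the next proof is of a standard kind; compare \cite[Section~3.2]{bklot}.

\begin{lemma}\label{lem:fill}
For large $N$, the complement of $G$ in $K_{N,N,N}$ has a decomposition $\mathcal D$ into triangles, none of which lies within a group.
\end{lemma}

\begin{proof}
Let $g=\lfloor N/500\rfloor$. For large $N$, each group has at most $g$ vertices in each part, and every degree in $G$ is at most $g$.

Call an edge of the complement {\it internal} if its ends are in the same group. We cover the internal edges one at a time by edge-disjoint triangles of the complement. For each edge we choose an {\it apex} outside its group, and we use no vertex as an apex more than $2g$ times.

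A vertex lies on at most $2g$ internal edges. So at every stage its degree in the union of $G$ and the chosen triangles is at most $5g$. There are at most $Ng$ internal edges between two given parts, so at most $N/2$ vertices of the third part have been used $2g$ times as an apex. Thus at most $g+10g+N/2<N$ vertices are unavailable as the next apex, and the process succeeds.

The uncovered edges of the complement form a balanced graph with all degrees at least $N-5g\ge0.99N$. Decompose it by Lemma~\ref{lem:dense}. It has no internal edges, so the result follows.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c_0$ such that $\lcs(n)\ge n^2-5n-c_0$ for every $n$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Take $G$ as in Section~\ref{sec:con} and $\mathcal D$ as in Lemma~\ref{lem:fill}. By Lemma~\ref{lem:unique} we may apply Lemma~\ref{lem:red}, and (\ref{eq:P0}) gives $|\mathcal D|=n^2-5n+O(1)$.

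Call $t\in\mathcal D$ {\it good} if at least two of its vertices belong to groups. The triangles of $\mathcal D$ are edge-disjoint, so all but $O(1)$ of them are good. If $t$ is good, then $\pi(t)$ contains at least two ordinary ports. It is not the set of ports of one class, since $t$ does not lie within a group. So $\pi(t)$ is admissible, and $G$ has a $t$-packing by Lemma~\ref{lem:switch}. By Lemma~\ref{lem:red}, some critical set contains every good triangle.
\end{proof}

\section{Conjectures and Questions}\label{sec:q}

Theorems~\ref{thm:upper} and~\ref{thm:lower} settle the two conjectures in (\ref{conj}).

\begin{corollary}
We have $n^2-\lcs(n)=\Theta(n)$. Both inequalities in $(\ref{conj})$ are false for all sufficiently large $n$, and $\lcs(2^m)>4^m-3^m$ for all sufficiently large $m$.
\end{corollary}

A partial Latin square is {\it premature} if it has no completion, but has one whenever a single entry is deleted. These squares were introduced by Brankovi\'c, Hor\'ak, Miller and Rosa \cite{bhmr}, whose conjecture about their size is cited in \cite{thesis} as the analogue of the first bound in (\ref{conj}). \v Cern\'y \cite{cerny} proved that they have at least $7n/2-o(n)$ empty cells. Our construction shows that here too the linear order is correct.

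\begin{corollary}
For every large $n$ there is a premature partial Latin square of order $n$ with at most $5n+O(1)$ empty cells.
\end{corollary}

\begin{proof}
Let $P$ consist of the set $C_0$ from the proof of Lemma~\ref{lem:red}, together with the negative faces of $A_\emptyset$. The only completion of $C_0$ contains the positive faces of $A_\emptyset$, so $P$ has no completion. If $t$ is good, then the $t$-packing in Lemma~\ref{lem:switch} uses the negative faces of $A_\emptyset$, so $L_t$ completes $P\setminus\{t\}$. A minimal subset of $P$ with no completion is premature, and it must contain every good $t$.
\end{proof}

We have not determined the coefficient of $n$, and we do not claim that either $4$ or $5$ is best possible.

\begin{question}
Does $(n^2-\lcs(n))/n$ tend to a limit, and if so, which number in $[4,5]$ is it?
\end{question}

The constant $c_0$ given by our proof is very large, so the construction says nothing about small orders.

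\begin{question}
What is the least $m$ for which $\lcs(2^m)>4^m-3^m$?
\end{question}

\section{Conclusion}

We have shown that a largest critical set of order $n$ has between $4n-O(\sqrt n)$ and $5n+O(1)$ empty cells. The bound $n^2-3n+3$ of Bean and Mahmoodian therefore has a second term of the correct order, and only its coefficient remains to be found. In our construction the coefficient $5$ arises as $3+2$, where the $2$ comes from a block having four triangles on two rows. Looking for a more economical block is a natural next step.

\begin{thebibliography}{99}

\bibitem{bklot} B. Barber, D. K\"uhn, A. Lo, D. Osthus and A. Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, {\it J. Combin. Theory Ser. A} 151 (2017), 146--201; arXiv:1603.01043.

\bibitem{thesis} R. W. Bean, {\it Critical Sets in Latin Squares and Associated Structures}, Ph.D. thesis, The University of Queensland, 2001; arXiv:2606.12996.

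\bibitem{scs} R. Bean, A counting proof for the smallest critical set in a Latin square, arXiv:2610.18199 (2026).

\bibitem{bm} R. Bean and E. S. Mahmoodian, A new bound on the size of the largest critical set in a Latin square, {\it Discrete Math.} 267 (2003), 13--21.

\bibitem{bd} F. C. Bowditch and P. J. Dukes, Fractional triangle decompositions of dense 3-partite graphs, {\it J. Comb.} 10 (2019).

\bibitem{bhmr} L. Brankovi\'c, P. Hor\'ak, M. Miller and A. Rosa, Premature partial Latin squares, {\it Ars Combin.} 63 (2002), 175--184.

\bibitem{cav} N. J. Cavenagh, A new bound on the size of the largest 2-critical set in a latin square, {\it Australas. J. Combin.} 26 (2002).

\bibitem{cerny} A. \v Cern\'y, On maximal premature partial Latin squares, {\it Australas. J. Combin.} 24 (2001).

\bibitem{cvr} D. Curran and G. H. J. van Rees, Critical sets in Latin squares, {\it Congr. Numer.} 22 (1978), 165--168.

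\bibitem{ghm} M. Ghandehari, H. Hatami and E. S. Mahmoodian, On the size of the minimum critical set of a Latin square, {\it Discrete Math.} 293 (2005), 121--127.

\bibitem{hd} P. Horak and I. J. Dejter, Completing Latin squares: critical sets II, {\it J. Combin. Des.} 15 (2007), 77--83.

\bibitem{nelder} J. Nelder, Critical sets in Latin squares, {\it CSIRO Division of Mathematics and Statistics Newsletter} 38 (1977).

\bibitem{svr} D. R. Stinson and G. H. J. van Rees, Some large critical sets, {\it Congr. Numer.} 34 (1982), 441--456.

\end{thebibliography}

\end{document}
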